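\documentclass[twoside,10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmRT}{Ramsey's Theorem}
\newtheorem*{thmRRT}{Rainbow Ramsey Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\uh}{\upharpoonright}
\newcommand{\low}{\operatorname{low}}
\newcommand{\RCA}{\operatorname{RCA}_0}
\newcommand{\ACA}{\operatorname{ACA}_0}
\newcommand{\WKL}{\operatorname{WKL}_0}
\newcommand{\WWKL}{\operatorname{WWKL}_0}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\RRT}{\operatorname{RRT}}
\newcommand{\FIN}{\operatorname{FIN}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\met}{\mathrm{met}}
\newcommand{\cA}{\mathcal{A}}
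\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fU}{\mathfrak{U}}

\begin{document}

\title[Ramsey Theorems and Incompressible Strings]{Ramsey's Theorem for Pairs and the Rainbow Ramsey Theorem for Triples Do Not Produce Incompressible Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We build an $\omega$-model of $\RCA + \RT^2_2 + \RRT^3_2$ that contains no infinite set of incompressible strings. Indeed, every infinite set in the model has infinitely many elements whose Kolmogorov complexity lies below any given computable order. This strengthens Liu's theorems that $\RT^2_2$ implies neither $\WKL$ nor $\WWKL$, and Wang's theorem that $\RRT^3_2$ does not imply $\ACA$. The result rests on a preservation theorem for partitions and for $2$-bounded colorings of pairs, of arbitrary complexity. The proof uses an ultrafilter on finite sets and no $\Pi^0_1$ classes, and it includes a new short proof of Liu's separations. We also show that every such model must contain a high set.
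\end{abstract}

\maketitle

\section{Introduction}

The computational content of Ramsey's theorem has been studied since Specker \cite{Specker} found a computable coloring of pairs without computable infinite homogeneous sets. Write $[X]^n$ for the set of $n$-element subsets of $X$. A set $X$ is \emph{homogeneous} for a function $f$ on $[\omega]^n$ if $f$ takes only one value on $[X]^n$.

\begin{thmRT}
$(\RT^n_k)$ Every $f: [\omega]^n \to k$ has an infinite homogeneous set.
\end{thmRT}

We compare such principles over the base system $\RCA$ (see \cite{Simpson}). By work of Jockusch \cite{Jockusch}, $\RT^3_2$ is equivalent to $\ACA$. Seetapun \cite{Seetapun.Slaman} proved that $\RT^2_2$ is strictly weaker. Cholak, Jockusch and Slaman \cite{CJS} split the construction of a homogeneous set into a cohesive step and a pigeonhole step, and obtained an $\omega$-model of $\RT^2_2$ consisting of $\low_2$ sets. Dzhafarov and Jockusch \cite{DJ} showed that the pigeonhole step can avoid a cone however complicated the partition is.

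The rainbow theorems ask for the opposite of homogeneity.

\begin{definition}
A coloring $f: [\omega]^n \to \omega$ is \emph{$2$-bounded} if no color is used more than twice. A set $X$ is a \emph{rainbow} for $f$ if distinct members of $[X]^n$ get distinct colors.
\end{definition}

\begin{thmRRT}
$(\RRT^n_2)$ Every $2$-bounded $f: [\omega]^n \to \omega$ has an infinite rainbow.
\end{thmRRT}

Csima and Mileti \cite{CM} obtained rainbows for pairs from random sets. Wang \cite{Wang13} combined their argument with Seetapun's to prove $\RRT^3_2 \not\vdash \ACA$, and later extended this to every exponent \cite{Wang14}.

These arguments use paths through $\Pi^0_1$ classes, or random sets, as auxiliary objects. Whether the combinatorial principles themselves produce such objects was a long-standing question. Liu proved that $\RT^2_2 \not\vdash \WKL$ \cite{Liu12}, and then that $\RT^2_2 \not\vdash \WWKL$ \cite{Liu15}. Patey \cite{Patey} carried Liu's method over to the rainbow theorems. On the other hand, $\RT^2_2$ does produce diagonally non-recursive (DNR) functions \cite{HJKLS}, and a DNR function computes, for each $n$, a string of complexity at least $n$ \cite{KMS}.

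The theorem of \cite{Liu15} concerns closed subsets of Cantor space. It excludes, for example, a set whose initial segments are complex at \emph{all} lengths. It does not apply to infinite sets of complex strings, because there is no bound on where the next string of such a set appears. These sets are the subject of this paper.

\begin{definition}
An \emph{order} is a computable, nondecreasing and unbounded function. A set $X$ is \emph{incompressible} if there is an order $h$ such that $C(x) \geq h(x)$ for all $x \in X$. Here $C$ is plain Kolmogorov complexity.
\end{definition}

The order may grow as slowly as one likes, so this is a very weak form of randomness. The main result, Theorem \ref{thm:main}, is that
\begin{quote}
\emph{some $\omega$-model of $\RCA + \RT^2_2 + \RRT^3_2$ contains no infinite incompressible set.}
\end{quote}
In this model every set has infinitely many highly compressible initial segments along every infinite set of lengths in the model. Also, some $\Pi^0_1$ set of density one has no infinite subset in the model. A related but different problem, how far all homogeneous sets of a partition can lower the complexity of one fixed string, is treated by Harrison-Trainor, Liu and Lutz \cite{HLL}.

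In \S\ref{sect:partitions} we introduce a property of oracles, called tameness, and prove that every finite partition of $\omega$ has an infinite homogeneous set preserving it. Liu's proof forces with $\Pi^0_1$ classes of partitions. Ours uses an ultrafilter on finite sets that behaves like an idempotent on c.e.\ families. The solution is then built as in the Galvin--Glazer proof of Hindman's theorem (see \cite{HS}). The idea of fixing a maximal large collection of $\Sigma^0_1$ properties in advance appears in Monin and Patey \cite{MP}. What makes it work here is a notion of largeness that supports a product Ramsey argument, of the kind behind the Laver property of Mathias forcing.

In \S\ref{sect:pairs} we prove the same preservation theorem for rainbows of arbitrary $2$-bounded colorings of pairs. In \S\ref{sect:triples} we pass to triples, by the reduction in \cite{Wang13}, and build the model. In \S\ref{sect:limits} we show that orders cannot be replaced by functions from the model, and that no model consisting of $\low_2$ sets will do. Our method does not reach exponents above $3$, and \S\ref{sect:conj} states a conjecture about them.

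We fix some notation. Binary strings are identified with natural numbers in length-lexicographic order. The letters $\sigma, \tau, \rho$ denote finite subsets of $\omega$, and $\sigma < \tau$ means that each element of $\sigma$ is below each element of $\tau$. $\FIN(A)$ is the set of nonempty finite subsets of $A$, and $\FIN = \FIN(\omega)$. A \emph{family} is a subset of $\FIN$. It is \emph{upward closed} if it is closed under finite supersets.

When we write $\Phi_e(Z \oplus \sigma; j)$ for a finite $\sigma$, we require that the computation makes no query to $\sigma$ above $\max \sigma$. So its value is the same for every set that end-extends $\sigma$.

Sections \ref{sect:partitions}--\ref{sect:triples} rely only on the finite Ramsey theorem and basic facts of computability and randomness (see \cite{DH}). In \S\ref{sect:limits} we use the following results.

\begin{theorem}\label{thm:cited}
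\begin{enumerate}
\item \cite{HJKLS} Every $\omega$-model of $\RCA + \RT^2_2$ contains a DNR function.
\item \cite{KMS} Every DNR function computes a function $u$ with $C(u(n)) \geq n$ for all $n$.
\item \cite{Martin} A set $Z$ is high, i.e., $\emptyset'' \leq_T Z'$, if and only if it computes a function dominating all computable functions.
\end{enumerate}
\end{theorem}

\section{Homogeneous Sets for Partitions}\label{sect:partitions}

For the iteration we need a property stronger than that of computing no infinite incompressible set. It allows polynomially many strings at each level of complexity to be compressed at once.

\begin{definition}
Let $g$ be a computable function and let $k \geq 1$. A \emph{$(g,k)$-request} is a finite set $F \subseteq \omega \times \omega$ such that for every $b$ the section $F_b = \{x : (b,x) \in F\}$ satisfies
$$
    F_b \subseteq [0, g(b)] \quad \text{and} \quad |F_b| \leq b^k.
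$$
The request $F$ is \emph{above $j$} if $F_b = \emptyset$ for all $b < j$. It is \emph{met} if $C(x) \leq b$ for all $(b,x) \in F$.

A set $Z$ is \emph{tame} if the following holds for all such $g$ and $k$. Whenever $(F^j : j \in \omega)$ is a $Z$-computable sequence of $(g,k)$-requests, given by canonical indices, and each $F^j$ is above $j$, some $F^j$ is met.
\end{definition}

Being met is a c.e.\ property of requests, and it passes to subsets. Tameness is closed downwards under $\leq_T$.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item The empty set is tame.
\item If $Z$ is tame, $X \leq_T Z$ is infinite and $h$ is an order, then $C(x) < h(x)$ for infinitely many $x \in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(F^j)$ be a computable sequence as in the definition, and let $(b,x) \in F^j$. Then $j \leq b$, and $x$ can be computed from $j$, $b$ and the position of $x$ in $F^j_b$. These three numbers are at most $b^k$, so $C(x) = O(\log b)$. Hence $F^j$ is met for all large $j$.

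(2) Let $g(b)$ be the largest $x$ with $h(x) \leq b+1$, or $0$ if there is none. Given $m$, let $x_j$ be the least element of $X$ with $x_j > m$ and $h(x_j) \geq j+2$. Then $F^j = \{(h(x_j)-1, x_j)\}$ is a $(g,1)$-request above $j$. Some $F^j$ is met, and this gives an element $x > m$ of $X$ with $C(x) < h(x)$.
\end{proof}

The goal of this section is the following theorem. The partition in it is arbitrary.

\begin{theorem}\label{thm:partitions}
Suppose that $Z$ is tame. Then every $c: \omega \to n$ has an infinite homogeneous set $G$ such that $Z \oplus G$ is tame.
\end{theorem}

The proof goes as follows.
\begin{enumerate}
\item We define finite objects called frames. Each frame offers many finite sets, its selections, by which a construction could be continued. A family is large if it contains all selections of arbitrarily wide frames.
\item If each selection of a wide frame makes a request, then we can narrow the frame until all these requests together form one request. Tameness of $Z$ then lets us meet all of them.
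\item We choose an ultrafilter of large families that contains as many upward closed $Z$-c.e.\ families as possible. Since frames can be combined into larger frames, this ultrafilter behaves like an idempotent on such families.
\item We build $G$ from sets that are typical for the ultrafilter. For each Turing functional we either meet one of its requests or prevent it from making a request at some input.
\end{enumerate}

We start with frames. When a frame occurs in an inequality, it stands for the set of all numbers occurring in it.

\begin{definition}
\emph{Frames} are defined by induction. A frame $T$ has a \emph{root} $v \in \omega$, a list of $N \geq 2$ \emph{children}, and a family $\Sel(T)$ of \emph{selections}.
\begin{enumerate}
\item If $v < x_1 < \cdots < x_N$ are numbers, then $(v; x_1, \ldots, x_N)$ is a frame, called a \emph{block}. Its children are the $x_i$, and its selections are the singletons $\{x_i\}$.
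\item If $T_1, \ldots, T_N$ are frames and $v < T_1 < \cdots < T_N$, then $(v; T_1, \ldots, T_N)$ is a frame, called a \emph{sum}. Its children are the $T_i$. Its selections are the sets $\tau \cup \tau'$ with $\tau \in \Sel(T_i)$, $\tau' \in \Sel(T_{i'})$ and $i < i'$.
\end{enumerate}
The \emph{nodes} of $T$ are the roots of the blocks and sums occurring in $T$, including $T$ itself. The \emph{points} of $T$ are the children of these blocks.
\end{definition}

Different blocks and sums in $T$ have different roots, so we may speak of the children of a node. Every selection is a set of points, and every point lies in some selection.

A \emph{subframe} of $T$ is obtained by discarding some children of some nodes, leaving at least two children at each node that remains. It has the same root as $T$, and its selections are selections of $T$.

The letters $\varphi$ and $\psi$ denote functions from $\omega$ to $\omega \setminus \{0,1\}$. A \emph{$\varphi$-frame} is a frame in which every node $v$ has at least $\varphi(v)$ children.

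\begin{lemma}\label{lem:mono}
If the points of an $(n\varphi)$-frame are colored with $n$ colors, then it has a $\varphi$-subframe whose points all have the same color.
\end{lemma}

\begin{proof}
We use induction on the frame. Let $v$ be the root. If the frame is a sum, first replace each child by a monochromatic $\varphi$-subframe. In either case each child now has a color, and we keep $\varphi(v)$ children of the same color.
\end{proof}

The next lemma is the combinatorial core of the paper. Given $\varphi$, put
$$
    \theta(m) = \prod_{v < m} \varphi(v)^2.
$$
Thus $\theta(0) = 1$ and $\theta$ is strictly increasing. It matters that the bound $\theta$ below does not depend on $\kappa$.

\begin{lemma}\label{lem:canon}
For all computable $\varphi$ and $\kappa$ there is a computable $\psi \geq \varphi$ with the following property. Let $T$ be a $\psi$-frame, and for each $m$ let $d_m$ be a function on $\Sel(T)$ with at most $\kappa(m)$ values. Then $T$ has a $\varphi$-subframe $T'$ such that each $d_m$ takes at most $\theta(m)$ values on $\Sel(T')$.
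\end{lemma}

\begin{proof}
We may assume that $\kappa \geq 1$. Define $\psi$ by recursion. Let
$$
    P(v) = \prod_{u < v} \psi(u)^2, \qquad K(v) = \Big(\prod_{m \leq v} \kappa(m)\Big)^{P(v)}.
$$
By the finite Ramsey theorem, compute $\psi(v) \geq \varphi(v)$ so large that every $K(v)$-coloring of the singletons, or of the pairs, of a $\psi(v)$-element set has a homogeneous set of size $\varphi(v)$.

We may assume that each node $v$ of $T$ has exactly $\psi(v)$ children. A \emph{choice vector} $s$ assigns to each node $v$ a set $s_v$ of children of $v$. This set has one element if $v$ is the root of a block, and two elements if $v$ is the root of a sum. Following the choices from the root of $T$ gives a selection $\tau(s)$. Write
$$
    D_v(s) = (d_0(\tau(s)), \ldots, d_v(\tau(s))).
$$

We treat the nodes of $T$ in decreasing numerical order. At $v$ we decide to keep exactly $\varphi(v)$ children, so that the following holds.
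\begin{itemize}
\item[$(*_v)$] Among the choice vectors that use only kept children at all nodes $\geq v$, changing only $s_v$ does not change $D_v(s)$.
\end{itemize}
Suppose that all nodes $u > v$ have been treated, and consider vectors that use only kept children at those nodes. Since $D_v$ is part of $D_u$, the statements $(*_u)$ show that $D_v(s)$ depends only on $(s_u : u < v)$ and $s_v$. Color each possible value of $s_v$ by the resulting function of $(s_u : u < v)$. This function has at most $P(v)$ arguments, so at most $K(v)$ colors occur. Keep a homogeneous set of $\varphi(v)$ children. Then $(*_v)$ holds.

Let $T'$ be the subframe determined by the kept children. Each selection of $T'$ is $\tau(s)$ for a vector $s$ that uses only kept children. For such vectors, $d_m(\tau(s))$ depends only on $(s_v : v < m)$, by $(*_v)$ for the nodes $v \geq m$. There are at most $\theta(m)$ such tuples.
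\end{proof}

\begin{definition}
A family $\cA$ is \emph{large} if for every computable $\varphi$ and every $m$ there is a $\varphi$-frame $T$ with root above $m$ such that $\Sel(T) \subseteq \cA$.
\end{definition}

The family $\FIN$ is large, the empty family is not, and a superset of a large family is large.

\begin{lemma}\label{lem:regular}
If $\cA_0 \cup \cA_1$ is large, then $\cA_0$ or $\cA_1$ is large.
\end{lemma}

\begin{proof}
Suppose that neither is large. By taking maxima we find one pair $\varphi, m$ that witnesses both failures. Take $\psi$ from Lemma \ref{lem:canon} for $\varphi$ and $\kappa = 2$. Take a $\psi$-frame with root above $m$ and with all selections in $\cA_0 \cup \cA_1$. Let $d_0(\tau)$ be the least $i$ with $\tau \in \cA_i$, and let the other $d_n$ be constant. As $\theta(0) = 1$, the function $d_0$ is constant on some $\varphi$-subframe. This is a contradiction.
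\end{proof}

For the rest of this section, fix a tame $Z$.

\begin{definition}
A \emph{test} is a $Z$-c.e.\ set $\cW$ of pairs $(\tau, F)$ such that
\begin{enumerate}
\item for some fixed $g$ and $k$, each pair consists of a set $\tau \in \FIN$ and a $(g,k)$-request $F$;
\item if $(\tau, F) \in \cW$ and $\tau \subseteq \tau' \in \FIN$, then $(\tau', F) \in \cW$.
\end{enumerate}
We write
\begin{align*}
    \cW[j] &= \{\tau : (\tau, F) \in \cW \text{ for some } F \text{ above } j\}, \\
    \cW[\met] &= \{\tau : (\tau, F) \in \cW \text{ for some } F \text{ that is met}\}.
\end{align*}
\end{definition}

All these families are $Z$-c.e.\ and upward closed. The following lemma is the only place in the construction where tameness of $Z$ is used.

\begin{lemma}\label{lem:meet}
Let $\cW$ be a test and let $\cU$ be a $Z$-c.e.\ family. If $\cU \cap \cW[j]$ is large for every $j$, then $\cU \cap \cW[\met]$ is large.
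\end{lemma}

\begin{proof}
Suppose that the requests in $\cW$ are $(g,k)$-requests. Fix a computable $\varphi$ and a number $m_0$. Let $\kappa(m)$ be the number of subsets of
$$
    Q_m = \{(b,x) : b < \theta(m+1) \text{ and } x \leq g(b)\},
$$
and take $\psi$ from Lemma \ref{lem:canon}.

Given $j$, search with oracle $Z$ for a $\psi$-frame $T_j$ with root above $m_0$ and $\Sel(T_j) \subseteq \cU$, together with requests $F(\tau)$ for $\tau \in \Sel(T_j)$, such that $F(\tau)$ is above $j$ and $(\tau, F(\tau)) \in \cW$. The search ends because $\cU \cap \cW[j]$ is large.

Apply Lemma \ref{lem:canon} to the functions $d_m(\tau) = F(\tau) \cap Q_m$, and let $T'_j$ be the resulting $\varphi$-subframe. Put
$$
    F^j = \bigcup \{F(\tau) : \tau \in \Sel(T'_j)\}.
$$
Given $b \geq 1$, choose $m$ with $\theta(m) \leq b < \theta(m+1)$. The section $F(\tau)_b$ is determined by $d_m(\tau)$. So it takes at most $\theta(m) \leq b$ values as $\tau$ ranges over $\Sel(T'_j)$. Hence $|F^j_b| \leq b^{k+1}$. Also $F^j_0 = \emptyset$. Thus $F^j$ is a $(g,k+1)$-request above $j$.

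A subframe for which this last statement holds can be found by a finite search. So we may take the sequence $(F^j)$ to be $Z$-computable. As $Z$ is tame, some $F^j$ is met. Then $\Sel(T'_j) \subseteq \cU \cap \cW[\met]$.
\end{proof}

We can now choose the ultrafilter. For a family $\cE$ and $\tau \in \FIN$, let
$$
    \cE/\tau = \{\rho \in \FIN : \tau \cup \rho \in \cE\}.
$$
If $\cE$ is $Z$-c.e.\ and upward closed, then so is $\cE/\tau$.

\begin{lemma}\label{lem:ultrafilter}
There is an ultrafilter $\fU$ on $\FIN$ with the following properties.
\begin{itemize}
\item[(U1)] Every member of $\fU$ is large.
\item[(U2)] If $\cW$ is a test and $\cW[j] \in \fU$ for all $j$, then $\cW[\met] \in \fU$.
\item[(U3)] If $\cE \notin \fU$ is $Z$-c.e.\ and upward closed, then $\{\tau : \cE/\tau \notin \fU\} \in \fU$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\fM$ be maximal among the collections of upward closed $Z$-c.e.\ families all of whose finite intersections are large. Then $\FIN \in \fM$, and $\fM$ is closed under finite intersections. Extend $\fM$ to a collection $\fU$ of arbitrary families that is maximal with the same intersection property. By Lemma \ref{lem:regular}, $\fU$ is an ultrafilter, and it satisfies (U1). By the maximality of $\fM$,
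\begin{equation}\label{eq:criterion}
\begin{gathered}
    \text{an upward closed $Z$-c.e.\ family $\cE$ is in $\fU$} \\
    \text{if and only if $\cU \cap \cE$ is large for every $\cU \in \fM$.}
\end{gathered}
\end{equation}
Property (U2) follows from \eqref{eq:criterion} and Lemma \ref{lem:meet}.

For (U3), suppose that $\cA = \{\tau : \cE/\tau \in \fU\}$ is in $\fU$. We show that $\cE \in \fU$. Fix $\cU \in \fM$, a computable $\varphi$ and a number $m$. Let $v = m+1$ and $N = \varphi(v)$. Choose $\varphi$-frames $T_1, \ldots, T_N$ one after another, with $v < T_1 < \cdots < T_N$, such that
$$
    \Sel(T_l) \subseteq \cU \cap \cA \cap \bigcap_{i < l} \ \bigcap_{\tau \in \Sel(T_i)} \cE/\tau.
$$
This is possible by (U1). Indeed, the earlier selections belong to $\cA$, so the right side is a finite intersection of members of $\fU$.

The sum $(v; T_1, \ldots, T_N)$ is a $\varphi$-frame. Its selections belong to $\cE$ by the choice of the $T_l$, and to $\cU$ because $\cU$ is upward closed. So $\cU \cap \cE$ is large, and $\cE \in \fU$ by \eqref{eq:criterion}.
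\end{proof}

Fix such a $\fU$, and let
$$
    p = \{A \subseteq \omega : \FIN(A) \in \fU\}.
$$
Let $A \subseteq \omega$. By Lemma \ref{lem:mono}, the family of sets meeting both $A$ and $\omega \setminus A$ is not large. So one of $A$ and $\omega \setminus A$ is in $p$, and it follows that $p$ is an ultrafilter on $\omega$. By (U1) it contains no finite set.

We state the construction of $G$ in a form that will also serve for rainbows. A collection $\cV$ of finite sets is \emph{admissible} if it contains $\emptyset$, is closed under subsets, and satisfies
$$
    \{\tau \in \FIN : \sigma \cup \tau \in \cV\} \in \fU \quad \text{for every } \sigma \in \cV.
$$
We make no assumption on the complexity of $\cV$. The collection of all finite sets is admissible.

\begin{lemma}\label{lem:construction}
Let $\cV$ be admissible, and let $A_0, A_1, \ldots$ be members of $p$. Then there is an infinite $G \subseteq A_0$ such that all finite subsets of $G$ are in $\cV$, each $G \setminus A_s$ is finite, and $Z \oplus G$ is tame.
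\end{lemma}

\begin{proof}
List all triples $(e,g,k)$, where $e \in \omega$, $g$ is a computable function and $k \geq 1$. At the start of stage $s$ we have a set $\sigma_s \in \cV$ and an upward closed $Z$-c.e.\ family $\cE_s \notin \fU$. Initially both are empty.

At stage $s$, take the $s$-th triple $(e,g,k)$. Let $\cW$ consist of the pairs $(\tau, F)$ such that $F$ is a $(g,k)$-request and
$$
    \Phi_e(Z \oplus (\sigma_s \cup \rho); j) = F
$$
for some $j$ and some nonempty $\rho \subseteq \tau$ with $\sigma_s < \rho$. This is a test. There are two cases.

\emph{Case 1:} $\cW[j] \notin \fU$ for some $j$. Fix such a $j$. Let $\cE'_s = \cE_s \cup \cW[j]$ and $\cA = \FIN$.

\emph{Case 2:} $\cW[j] \in \fU$ for all $j$. Let $\cE'_s = \cE_s$ and $\cA = \cW[\met]$.

In both cases $\cE'_s \notin \fU$, and $\cA \in \fU$ by (U2). Choose $\tau_s \in \cA$ such that
$$
    \sigma_s < \tau_s \subseteq A_0 \cap \cdots \cap A_s, \qquad
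    \sigma_s \cup \tau_s \in \cV, \qquad
    \tau_s \notin \cE'_s, \qquad
    \cE'_s/\tau_s \notin \fU.
$$
Each of these conditions defines a member of $\fU$, the last one by (U3). So $\tau_s$ exists.

In Case 1 let $\rho_s = \tau_s$. In Case 2 take a nonempty $\rho_s \subseteq \tau_s$ such that $\Phi_e(Z \oplus (\sigma_s \cup \rho_s); j)$ is a met request for some $j$. Put
$$
    \sigma_{s+1} = \sigma_s \cup \rho_s, \qquad \cE_{s+1} = \cE'_s/\tau_s.
$$
This ends stage $s$.

Let $G = \bigcup_s \sigma_s$. Only the tameness of $Z \oplus G$ needs an argument. First,
\begin{equation}\label{eq:avoid}
    \tau_s \cup \cdots \cup \tau_t \notin \cE'_s \quad \text{whenever } s \leq t.
\end{equation}
For $s = t$ this is part of the construction. If it holds for $s+1$ and $t$, then it holds for $s$ and $t$, because $\cE'_{s+1} \supseteq \cE'_s/\tau_s$.

Now suppose that $F^j = \Phi_e(Z \oplus G; j)$ is a $(g,k)$-request above $j$ for every $j$. Let $s$ be the stage at which $(e,g,k)$ was treated. Suppose that Case 1 held there, with witness $j$. For large $t$, the computation of $F^j$ uses only the initial segment $\sigma_{t+1} = \sigma_s \cup \rho_s \cup \cdots \cup \rho_t$ of $G$. Then $\tau_s \cup \cdots \cup \tau_t \in \cW[j] \subseteq \cE'_s$, which contradicts \eqref{eq:avoid}. So Case 2 held, and some $F^j$ is met.
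\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partitions}]
Some color class of $c$ belongs to $p$. Apply Lemma \ref{lem:construction} with every $A_s$ equal to this class, and with $\cV$ the collection of all finite sets.
\end{proof}

\section{Rainbows for Colorings of Pairs}\label{sect:pairs}

We next prove the analogue for tameness of Wang's cone avoidance theorem \cite[Theorem 2.1]{Wang13}. Again the coloring is arbitrary.

\begin{theorem}\label{thm:pairs}
Suppose that $Z$ is tame. Then every $2$-bounded $f: [\omega]^2 \to \omega$ has an infinite rainbow $G$ such that $Z \oplus G$ is tame.
\end{theorem}

Fix $Z$ and $f$, and let $\fU$ and $p$ be as in \S\ref{sect:partitions}. Following \cite{CM} and \cite{Wang13}, we consider the numbers by which a finite rainbow can be continued:
$$
    V(\sigma) = \{s : \sigma < \{s\} \text{ and } \sigma \cup \{s\} \text{ is a rainbow for } f\}.
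$$
Let
$$
    \cV_f = \{\sigma : V(\sigma) \in p\}.
$$
Every member of $\cV_f$ is a rainbow. By Lemma \ref{lem:construction}, it suffices to show that $\cV_f$ is admissible. For this we need a rainbow selection in every sufficiently wide frame.

A number $s$ is \emph{fresh} for a frame $T$ if $s > \max T$ and no pair with maximum $s$ has the same color as a pair of numbers $\leq \max T$. Since $f$ is $2$-bounded, at most $\binom{1 + \max T}{2}$ numbers above $\max T$ fail to be fresh. Define
$$
    w_v(u) = (u+2)^2 \prod_{v < t \leq u} 2^{2^t}.
$$

\begin{lemma}\label{lem:rainbow-selection}
Let $T$ be a $w_v$-frame with root $v$, and let $\sigma \subseteq [0,v)$. Let $E$ be a set of at most $v$ numbers, each fresh for $T$. Suppose that $V(\sigma)$ contains $E$ and all points of $T$. Then $E \subseteq V(\sigma \cup \tau)$ for some $\tau \in \Sel(T)$.
\end{lemma}

\begin{proof}
We use induction on the number of nodes of $T$.

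Suppose that $T$ is a block. Let $x$ be a point of $T$ and let $s \in E$. Suppose that two distinct pairs from $\sigma \cup \{x,s\}$ have the same color. One of them contains $s$, as $x \in V(\sigma)$. Then both contain $s$, as $s$ is fresh. One of them contains $x$, as $s \in V(\sigma)$. So $f(x,s) = f(u,s)$ for some $u \in \sigma$.

For given $u$ and $s$, this holds for at most one point $x$. Hence at most $|\sigma| \cdot |E| \leq v^2$ points are excluded. The block has more points than that, and we let $\tau$ be the singleton of a remaining point.

Now suppose that $T$ is a sum. Let $T_1$ and $T_2$ be its first two children, with roots $v_1$ and $v_2$. Color each point $s$ of $T_2$ by the set
$$
    \{\tau \in \Sel(T_1) : s \in V(\sigma \cup \tau)\}.
$$
The selections of $T_1$ are subsets of $[0,v_2)$, so at most $2^{2^{v_2}}$ colors occur. For $u \geq v_2$ we have $w_v(u) \geq 2^{2^{v_2}} w_{v_2}(u)$. By Lemma \ref{lem:mono}, $T_2$ has a monochromatic $w_{v_2}$-subframe $T'_2$. This subframe has at least $(v_2+2)^2$ points, so some point $s^*$ of $T'_2$ is fresh for $T_1$.

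The induction hypothesis applies to $T_1$, $\sigma$ and $E \cup \{s^*\}$, because $v + 1 \leq v_1$ and $w_v \geq w_{v_1}$. It gives $\tau_1 \in \Sel(T_1)$ with
$$
    E \cup \{s^*\} \subseteq V(\sigma \cup \tau_1).
$$
As $T'_2$ is monochromatic, all of its points lie in $V(\sigma \cup \tau_1)$. So the induction hypothesis also applies to $T'_2$, $\sigma \cup \tau_1$ and $E$. It gives $\tau_2 \in \Sel(T'_2)$ with $E \subseteq V(\sigma \cup \tau_1 \cup \tau_2)$. Take $\tau = \tau_1 \cup \tau_2$.
\end{proof}

\begin{lemma}\label{lem:admissible}
The collection $\cV_f$ is admissible.
\end{lemma}

\begin{proof}
We have $V(\emptyset) = \omega$, and $V(\sigma) \subseteq V(\sigma')$ whenever $\sigma' \subseteq \sigma$. So $\cV_f$ contains $\emptyset$ and is closed under subsets.

Let $\sigma \in \cV_f$, and suppose that $\{\tau : \sigma \cup \tau \in \cV_f\} \notin \fU$. Since $V(\sigma) \in p$, the family
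$$
    \cA = \{\tau \in \FIN(V(\sigma)) : V(\sigma \cup \tau) \notin p\}
$$
belongs to $\fU$. By (U1) there is a $w_0$-frame $T$ with $\Sel(T) \subseteq \cA$ whose root $v$ is positive and above $\sigma$. It is also a $w_v$-frame, and its points lie in $V(\sigma)$.

The ultrafilter $p$ contains $V(\sigma)$ and the set of numbers fresh for $T$. It also contains the complement of $V(\sigma \cup \tau)$ for each of the finitely many $\tau \in \Sel(T)$. Take $s$ in all of these sets. Then $E = \{s\}$ contradicts Lemma \ref{lem:rainbow-selection}.
\end{proof}

Lemmata \ref{lem:construction} and \ref{lem:admissible} together prove Theorem \ref{thm:pairs}.

\section{Homogeneous Sets for Pairs and Rainbows for Triples}\label{sect:triples}

We come to the main theorem.

\begin{theorem}\label{thm:main}
There is an $\omega$-model $\mathcal{M}$ of $\RCA + \RT^2_2 + \RRT^3_2$ with the following property. For every infinite set $X$ in $\mathcal{M}$ and every order $h$, there are infinitely many $x \in X$ with $C(x) < h(x)$.
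\end{theorem}

The model is built by adding one solution at a time, so we need the following lemma. Its two reductions are those of \cite{CJS} and \cite{Wang13}, with limits taken along $p$.

\begin{lemma}\label{lem:step}
Suppose that $Z$ is tame.
\begin{enumerate}
\item Every $Z$-computable $f: [\omega]^2 \to 2$ has an infinite homogeneous set $H$ such that $Z \oplus H$ is tame.
\item Every $Z$-computable $2$-bounded $f: [\omega]^3 \to \omega$ has an infinite rainbow $H$ such that $Z \oplus H$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fU$ and $p$ be as in \S\ref{sect:partitions}.

(1) For each $x$ there is a color $i(x)$ such that
$$
    B_x = \{y > x : f(x,y) = i(x)\} \in p.
$$
Choose $i$ such that $A = \{x : i(x) = i\} \in p$. By Lemma \ref{lem:construction} there is an infinite $G \subseteq A$ such that each $G \setminus B_x$ is finite and $Z \oplus G$ is tame.

For each $x \in G$ we have $f(x,y) = i$ for all but finitely many $y \in G$. So a greedy search through $G$ produces an infinite $H \leq_T Z \oplus G$ that is homogeneous with color $i$.

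(2) For $\pi, \pi' \in [\omega]^2$, let
$$
    B_{\pi,\pi'} = \{s > \max(\pi \cup \pi') : f(\pi \cup \{s\}) \neq f(\pi' \cup \{s\})\}.
$$
Write $\pi \sim \pi'$ if $B_{\pi,\pi'} \notin p$. This is an equivalence relation. Its classes have at most two elements, since three equivalent pairs and a suitable $s$ would give three triples of the same color. So there is a $2$-bounded $\hat{f}: [\omega]^2 \to \omega$ whose color classes are the equivalence classes.

Apply Lemma \ref{lem:construction} to the collection $\cV_{\hat{f}}$, which is admissible by Lemma \ref{lem:admissible}, and to the sets $B_{\pi,\pi'}$ with $\pi \not\sim \pi'$. We get an infinite rainbow $G$ for $\hat{f}$ such that $Z \oplus G$ is tame and $G \setminus B_{\pi,\pi'}$ is finite whenever $\pi \not\sim \pi'$.

Let $\sigma \subseteq G$ be a finite rainbow for $f$. Distinct pairs from $\sigma$ are inequivalent. So for all large $s \in G$, the triples $\pi \cup \{s\}$ with $\pi \in [\sigma]^2$ have distinct colors. Since $f$ is $2$-bounded, for all large $s$ none of these triples has the color of a triple from $\sigma$. Thus $\sigma \cup \{s\}$ is a rainbow for $f$ for all large $s \in G$. A greedy search through $G$ again produces the required $H \leq_T Z \oplus G$.
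\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z_0 = \emptyset$, which is tame by Lemma \ref{lem:tame}(1). Using Lemma \ref{lem:step}, define tame sets $Z_{n+1} = Z_n \oplus H_n$. By the usual dovetailing we arrange that every instance of $\RT^2_2$ or $\RRT^3_2$ computable from some $Z_n$ is solved by some $H_m$.

Let the sets of $\mathcal{M}$ be those computable from some $Z_n$. Then $\mathcal{M}$ satisfies $\RCA + \RT^2_2 + \RRT^3_2$, and all of its sets are tame. Lemma \ref{lem:tame}(2) finishes the proof.
\end{proof}

\begin{corollary}\label{cor:consequences}
Let $\mathcal{M}$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $Y$ and $L$ are in $\mathcal{M}$, $L$ is infinite and $h$ is an order, then $C(Y \uh n) < h(n)$ for infinitely many $n \in L$.
\item There is a $\Pi^0_1$ set of density one that has no infinite subset in $\mathcal{M}$.
\item No set in $\mathcal{M}$ has positive effective Hausdorff dimension. Hence $\WWKL$, $\WKL$ and $\ACA$ all fail in $\mathcal{M}$.
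\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply the theorem to the set of strings $\{Y \uh n : n \in L\}$ and to the order $x \mapsto h(|x|)$.

For (2), take $\{x : C(x) \geq \lfloor |x|/2 \rfloor\}$. This set is $\Pi^0_1$, and it misses fewer than $2^{n/2}$ strings of length at most $n$.

For (3), apply (1) with $L = \omega$ and $h(n) = \lfloor \sqrt{n} \rfloor$. Every $\omega$-model of $\WWKL$ contains a Martin-L\"of random set, and such a set has dimension one. Both $\WKL$ and $\ACA$ imply $\WWKL$.
\end{proof}

Part (3) recovers the separations of Liu \cite{Liu12, Liu15} and of Wang \cite{Wang13}.

\section{Incompressible Sets from DNR Functions}\label{sect:limits}

We show in this section that Theorem \ref{thm:main} cannot be improved in two natural directions. The order $h$ cannot be allowed to range over the functions of the model, and the model cannot be chosen to consist of $\low_2$ sets.

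\begin{proposition}\label{prop:DNR}
Suppose that $Z$ computes a DNR function.
\begin{enumerate}
\item $Z$ computes an infinite set $X$ and a nondecreasing unbounded function $h$ such that $C(x) \geq h(x)$ for all $x \in X$.
\item If $Z$ is not high, then $Z$ computes an infinite incompressible set.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:cited}(2), fix $u \leq_T Z$ with $C(u(n)) \geq n$ for all $n$. Then $u(n)$ tends to infinity.

(1) Using $u$, compute $x_0 < x_1 < \cdots$ with $C(x_n) \geq n$. Let $X$ be the set of these numbers, and let $h(x) = |X \cap [0,x)|$.

(2) By Theorem \ref{thm:cited}(3), there is a strictly increasing computable $g$ such that $u(n) \leq g(n)$ for infinitely many $n$. Let $h(x)$ be the least $n$ with $x \leq g(n)$. This is an order. If $u(n) \leq g(n)$, then
$$
    h(u(n)) \leq n \leq C(u(n)).
$$
So $\{u(n) : u(n) \leq g(n)\}$ is an infinite incompressible set. It is $Z$-c.e., and so it has an infinite $Z$-computable subset.
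\end{proof}

Together with Theorem \ref{thm:cited}(1), this gives the following.

\begin{corollary}
Every $\omega$-model of $\RCA + \RT^2_2$ contains a high set or an infinite incompressible set. In particular, the model of $\low_2$ sets in \cite{CJS} contains an infinite incompressible set.
\end{corollary}

\section{A Conjecture}\label{sect:conj}

Wang's conjecture that no $\RRT^n_2$ implies $\ACA$ is now a theorem \cite{Wang14}, and it is natural to ask whether Theorem \ref{thm:main} also holds in every exponent. Our proof does not show this. It depends on Lemma \ref{lem:mono}, which has no analogue for pairs of points. Pairs that are separated at different nodes of a frame can be given different colors, and the proof of (U3) adds a new node each time it is used. A proof for higher exponents would need frames in which a selection may also choose which nodes to use. We expect that this can be done.

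\begin{conjecture}
There is an $\omega$-model of $\RCA$ that satisfies $\RRT^n_2$ for all $n$ and contains no infinite incompressible set.
\end{conjecture}

\end{document}
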